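# Failure of the Energy Identity for Harmonic Maps under Lower Ricci Curvature Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy identity for harmonic maps holds in every dimension on domains of bounded geometry. We show that it fails on noncollapsed manifolds with Ricci curvature bounded below. The examples are null-homotopic harmonic maps from three-spheres with $\mathrm{Ric}\ge 2$ into a fixed real analytic manifold, and any proportion of their energy can be lost in the necks. A sharp Pohozaev inequality relates the loss to the cone angle of the limit. For every $N>2$ we also construct a single two-dimensional $\mathrm{RCD}(1,N)$ space on which every positive amount of neck energy occurs.

**A.M.S. Classification:** 58E20, 53C43, 53C21, 53C23, 35B44

**Contents.** Introduction. 1. Equivariant maps and the reduced system. 2. Profiles with a long neck. 3. Loss of energy on three-spheres of positive Ricci curvature. 4. A sharp Pohozaev inequality. 5. Application to a fixed RCD space. A. Curvature of the model metrics.

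## Introduction

A sequence of harmonic maps with bounded energy need not converge strongly, because harmonic two-spheres, called *bubbles*, can split off at small scales [SU]. The *energy identity* states that the bubbles account for all the energy missing from the weak limit. On a fixed surface it is due to Jost [Jo] and Parker [Pa].

The two-dimensional proof shows where the statement is fragile. A bubble is joined to the rest of the map by a *neck*, conformally a long cylinder $[0,T]\times S^1$. The angular energy of the neck is negligible, and the Pohozaev identity
$$\int_{\partial B_r}|\partial_ru|^2=\int_{\partial B_r}r^{-2}|\partial_\theta u|^2$$
transfers this information to the radial energy. Without the second step, nothing would exclude a geodesic traversed at speed $T^{-1/2}$, whose energy is of order one. A very small defect in the Pohozaev identity can therefore destroy the energy identity. This happens when the conformal structure degenerates [Pa], [Zh], and for the Sacks–Uhlenbeck approximation [LW].

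In dimension $n\ge3$, Lin [Li] proved that the missing energy is a rectifiable measure $\Theta\,\mathcal H^{n-2}|_\Sigma$. The identity now reads
$$\Theta(x)=\sum_i\int_{S^2}|\nabla\omega_i|^2\qquad\text{for almost every }x\in\Sigma,\tag{0.1}$$
where the $\omega_i$ are the bubbles at $x$. Lin and Rivière [LR] proved it for round spheres as targets, and Naber and Valtorta [NV] for all closed targets. The quantitative theorem of [NV] assumes a two-sided bound on the sectional curvature of the domain and a lower bound on its injectivity radius.

Can these assumptions be replaced by lower bounds on the Ricci curvature and the volume? Parts of the regularity theory do extend to singular domains: see [GJZ] for Alexandrov spaces, and [Gi], [MS], [Ge] for RCD spaces. Honda and Sire [HS] list a bubbling theory on RCD spaces among the aims of the subject. To our knowledge, the validity of (0.1) in this setting has not been decided. We show that it fails.

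Throughout the paper the target is
$$\mathcal N=\big((\mathbb R/2\pi\mathbb Z)\times S^2,\ dh^2+w(h)\,g_{S^2}\big),\qquad w(h)=1+\tau(1-\cos h),$$
where $\tau>0$ is fixed and may be arbitrarily small. The slice $\{h=0\}$ is a totally geodesic unit sphere. Its conformal parametrizations are bubbles of energy $8\pi$.

Write the points of $S^3$ as $(\cos\varphi\,e^{i\theta_1},\sin\varphi\,e^{i\theta_2})$, and let $\Gamma=\{\varphi=0\}\cup\{\varphi=\pi/2\}$ be the Hopf link. For $0<c<1$, let $S^3_c$ be the completion of
$$g_c=d\varphi^2+c^2(\cos^2\varphi\,d\theta_1^2+\sin^2\varphi\,d\theta_2^2).$$
It has curvature $1$ away from $\Gamma$. Each circle of $\Gamma$ has length $2\pi c$ and cone angle $2\pi c$. Our main result is the following.

**Theorem 0.1.** *Let $0<c<1$. There are smooth metrics $g_k$ on $S^3$ with*
$$\mathrm{Ric}_{g_k}\ge 2g_k,\qquad (c^2-o(1))\,g_{S^3}\le g_k\le g_{S^3},$$
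*which converge to $S^3_c$ in the Gromov–Hausdorff sense and smoothly away from $\Gamma$, and which have the following property. Put $d_k=\mathrm{dist}_{g_k}(\cdot,\Gamma)$. For every $0<\ell<\log(1/c)$ there are, for large $k$, smooth null-homotopic harmonic maps $u_k:(S^3,g_k)\to\mathcal N$ and scales $\lambda_k\to0$ such that:*

1. *With $\mathcal H^1$ denoting the Hausdorff measure of $S^3_c$,*
$$|\nabla u_k|^2\,d\mathrm{vol}_{g_k}\rightharpoonup 8\pi e^\ell(1+\ell)\,\mathcal H^1|_\Gamma .$$

2. *Exactly one bubble, of energy $8\pi$, forms at each point of $\Gamma$. More precisely, at scale $\lambda_k$ the metrics converge away from the axis to $\mathcal C\times\mathbb R$, where $\mathcal C$ is a flat cone. The maps converge to a limit which is constant along $\mathbb R$ and sends $\mathcal C\cup\{\infty\}$ conformally and bijectively onto $\{h=0\}$. At all other scales,*
$$\lim_{R\to\infty}\limsup_{k\to\infty}\ \sup\big\{d_k|\nabla u_k|\ :\ d_k\notin[\lambda_k/R,R\lambda_k]\big\}=0.$$

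3. *The necks keep a fixed proportion of the energy:*
$$\lim_{R\to\infty}\lim_{k\to\infty}\frac{\int_{\{R\lambda_k<d_k<1/R\}}|\nabla u_k|^2}{\int_{S^3}|\nabla u_k|^2}=\frac{\ell}{1+\ell}.$$

Taking products with flat tori gives noncollapsed counterexamples with $\mathrm{Ric}\ge0$ in every dimension $n\ge3$. When $c$ is close to $1$, the metrics are as close as we like to the round one in the bi-Lipschitz sense. When $c$ is small, the necks can carry almost all the energy.

The density in Theorem 0.1 exceeds $8\pi$ by two factors. The factor $e^\ell$ appears because the bubbles lie along circles that are longer than the limit circles, and one could absorb it by reformulating (0.1). The factor $1+\ell$ comes from energy that belongs to no bubble.

The examples of [Pa] and [LW] require, respectively, a degenerating conformal class and a perturbed equation with varying homotopy classes. Here the maps are exactly harmonic, they lie in one homotopy class, and their domains are uniformly bi-Lipschitz.

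The bound $\log(1/c)$ has a geometric meaning. It is the exact defect in the Pohozaev identity that nonnegative Ricci curvature allows on a symmetric tube.

**Theorem 0.2.** *Let $D=\{0\le r\le r_0\}$ be a solid torus with a smooth metric*
$$dr^2+A(r)^2d\theta_1^2+B(r)^2d\theta_2^2,\qquad A(0)=0,$$
*of nonnegative Ricci curvature. Suppose that $c:=(AB)_r(r_0)/B(r_0)>0$. Then every smooth harmonic map $u$ from $D$ into any Riemannian manifold satisfies*
$$\int_D|\partial_ru|^2\le\Big(1+2\log\frac1c\Big)\int_D\frac{|\partial_{\theta_1}u|^2}{A^2}+\int_D\frac{|\partial_{\theta_2}u|^2}{B^2}.$$
*For every $c\in(0,1)$ the constant $1+2\log(1/c)$ is optimal.*

Here $2\pi c$ is the integral of the mean curvature of $\partial D$ along a meridian. For the product of a flat cone and a circle, this integral is the cone angle.

If weighted measures are allowed, the identity already fails in dimension two, on a fixed space without cone points. A map on a space with measure $\mu$ is called harmonic if it is a critical point of $\int|\nabla u|^2d\mu$.

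**Theorem 0.3.** *For every $N>2$ there is an $\mathrm{RCD}(1,N)$ space $X=(S^2,g,\mu)$, with $\mu=P\,\mathrm{vol}_g$, which has the following properties. The metric $g$ and the density $P>0$ are continuous, they are smooth away from two poles $p_\pm$, and $P(p_\pm)=1$. For every $\ell>0$ there are continuous null-homotopic harmonic maps $u_j:X\to\mathcal N$, smooth away from the poles, such that*
$$|\nabla u_j|^2d\mu\rightharpoonup 8\pi(1+\ell)(\delta_{p_+}+\delta_{p_-}),$$
*while exactly one bubble, of energy $8\pi$, forms at each pole.*

This cannot happen for a fixed smooth metric and density. In that case the tension fields are bounded in $L^2$, and the identity of Ding and Tian [DT] applies.

Both constructions balance two effects. The geometry makes a bubble slightly cheaper when it grows, whereas a neck of prescribed length is cheaper when the bubble shrinks. Sections 1 and 2 find the equilibrium in a one-dimensional problem. Sections 3, 4 and 5 prove the three theorems.

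Several devices come from earlier work. The symmetry reduction is classical [ER]. Long geodesic necks were obtained by minimization in [DK] and [LW], and warped product targets were used to produce winding necks in [To]. Metrics that vary slowly over many scales are a standard source of Ricci limit spaces [CN], [HNW].

## 1. Equivariant maps and the reduced system

We use polar coordinates on the target sphere, so that $g_{S^2}=d\rho^2+\sin^2\rho\,d\phi^2$. A *weight* is a smooth even function $P$ on $\mathbb R$ bounded between two positive constants. For a path $v(s)=(\rho(s),h(s))$ in $\mathbb R^2$, set
$$e_P(v)=h'^2+w(h)\big(\rho'^2+P^2\sin^2\rho\big),\qquad J_P(v)=\int_0^\infty e_P(v)\,ds.$$
The Euler–Lagrange system is
$$(w(h)\rho')'=P^2w(h)\sin\rho\cos\rho,\qquad h''=\frac\tau2\sin h\,\big(\rho'^2+P^2\sin^2\rho\big).\tag{1.1}$$

**Definition 1.1.** A *$P$-profile* is a smooth solution of (1.1) on $\mathbb R$ with $J_P(v)<\infty$ such that:

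- $\rho$ is even, $0<\rho<\pi$, and $\rho(\pm\infty)=\pi$;
- $h(0)\in2\pi\mathbb Z$ and $h-h(0)$ is odd.

**Lemma 1.1.** *Let $v$ be a $P$-profile with $\Lambda^{-1}\le P\le\Lambda$ and $J_P(v)\le\Lambda$. Then $|v'|+|v''|\le C(\Lambda,\tau)$, and $h$ has finite limits at $\pm\infty$.*

*Proof of Lemma 1.1:* By (1.1), $(w\rho')'$ is bounded. Every unit interval contains a point where $|v'|^2\le2\Lambda$, so $\rho'$ is bounded. The second equation then bounds $h''$, hence $h'$, and the first equation bounds $\rho''$.

The function $\xi=\pi-\rho$ solves $(w\xi')'=P^2w\sin\xi\cos\xi$. Take $s$ so large that $\xi\le\pi/4$ on $[s,\infty)$. Multiplying by $\xi$ and integrating gives
$$F(s):=\int_s^\infty(\xi'^2+\xi^2)\le C|\xi\xi'|(s)\le-CF'(s).$$
Thus $F$ decays exponentially. Since $h'\in L^2$, we have $|h'(s)|\le\int_s^\infty|h''|\le CF(s)$, and so $h$ converges. $\square$

**Lemma 1.2.** *Let $g$ and $\mu$ be a smooth metric and a smooth positive measure on $\mathbb R\times\mathbb T^d$, both invariant under $\mathbb T^d$. Put $\phi=\theta_1+\dots+\theta_d$. Suppose that, for a weight $P$ and a constant $C_0$,*
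$$\nabla s\perp\nabla\theta_i,\qquad|\nabla s|^2d\mu=C_0\,ds\,d\theta,\qquad|\nabla\phi|=P|\nabla s|.\tag{1.2}$$
*Then each $P$-profile $v$ defines a harmonic map $u=(h(s),\rho(s),\phi)$ into $\mathcal N$, with*
$$|\nabla u|^2=|\nabla s|^2e_P(v).\tag{1.3}$$
*Suppose in addition that $\mathbb R\times\mathbb T^d$ is $S^2\setminus\{p_\pm\}$ or $S^3\setminus\Gamma$, and that $g$ and the density of $\mu$ extend continuously and positively to the sphere. Then $u$ extends to a continuous, null-homotopic, weakly harmonic map. It is smooth if the extensions of $g$ and $\mu$ are smooth.*

*Proof of Lemma 1.2:* With divergences taken with respect to $\mu$, the harmonic map system is
$$\mathrm{div}\,\nabla h=\frac\tau2\sin h\,\big(|\nabla\rho|^2+\sin^2\rho\,|\nabla\phi|^2\big),$$
$$\mathrm{div}(w\nabla\rho)=w\sin\rho\cos\rho\,|\nabla\phi|^2,\qquad\mathrm{div}(w\sin^2\rho\,\nabla\phi)=0.$$
For a function $G(s)$, (1.2) gives $\mathrm{div}(G\nabla s)=G'|\nabla s|^2$ and $\mathrm{div}(G\nabla\phi)=0$. So the system reduces to (1.1), and (1.3) is immediate.

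The map extends continuously because $\rho\to\pi$ and $h$ converges. The paths $((1-t)\rho+t\pi,(1-t)h)$, $0\le t\le1$, give a null-homotopy.

By (1.2), a cutoff in $s$ that passes from $1$ to $0$ on $R\le|s|\le2R$ has energy $O(1/R)$. Inserting these cutoffs in the equation shows that the extension belongs to $W^{1,2}$ and is weakly harmonic. Finally, continuous weakly harmonic maps on smooth domains are smooth (see [He]). $\square$

**Notation:** For $m>0$ we write $\rho_m(t)=2\arctan e^{mt}$. This is the solution of $\rho'=m\sin\rho$ with $\rho(0)=\pi/2$. Every finite-energy path from $\rho=0$ to $\rho=\pi$ satisfies
$$\int_{\mathbb R}(\rho'^2+m^2\sin^2\rho)=4m+\int_{\mathbb R}(\rho'-m\sin\rho)^2.\tag{1.4}$$

## 2. Profiles with a long neck

We look for profiles which follow the closed geodesic $\{\rho=0\}$ slowly on a long interval $[0,\sigma]$, and then cross the sphere $\{h=0\}$. The distance to this model is measured by
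$$\Delta(v;\sigma,m,\ell)=|h(\sigma)|+\|\rho-\rho_m(\cdot-\sigma)\|_{H^1(0,\infty)}+\Big\|h'+2\sqrt{m\ell/\sigma}\ \mathbf 1_{[0,\sigma]}\Big\|_{L^2(0,\infty)}.$$
In this section, $P_k$ denotes a sequence of weights with common positive upper and lower bounds.

**Lemma 2.1.** *Let $v_k$ be $P_k$-profiles and let $\sigma_k\to\infty$. Suppose that $P_k(\sigma_k+\cdot)\to m$ locally uniformly and that $\Delta(v_k;\sigma_k,m,\ell)\to0$. Put $e_k=e_{P_k}(v_k)$. Then:*

1. *$v_k(\sigma_k+\cdot)\to(\rho_m,0)$ in $C^1_{loc}(\mathbb R)$.*
2. *As $k\to\infty$ and then $R\to\infty$, the integrals of $e_k$ over*
$$[0,R],\qquad[R,\sigma_k-R],\qquad[\sigma_k-R,\sigma_k+R],\qquad[\sigma_k+R,\infty)$$
*tend to $0$, $4m\ell$, $4m$ and $0$ respectively.*
3. *$\lim_{R\to\infty}\limsup_{k\to\infty}\sup\{e_k(s):s\ge0,\ |s-\sigma_k|\ge R\}=0$.*

*Proof of Lemma 2.1:* The hypothesis on $\Delta$ bounds $J_{P_k}(v_k)$ and gives locally uniform convergence in assertion 1. Lemma 1.1 improves this to $C^1_{loc}$ convergence. By dominated convergence,
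$$e_k-\frac{4m\ell}{\sigma_k}\mathbf 1_{[0,\sigma_k]}-2m^2\sin^2\rho_m(\cdot-\sigma_k)\longrightarrow0\quad\text{in }L^1(0,\infty).$$
This proves assertion 2. It also shows that $e_k$ has small integral on every unit interval far from $\pm\sigma_k$. The functions $h_k'$, $\rho_k'$ and $\sin\rho_k$ are uniformly Lipschitz by Lemma 1.1, so assertion 3 follows. $\square$

The next lemma is the existence result behind both counterexamples.

**Lemma 2.2.** *Let $0<z_-<z_0<z_+$, $\kappa>0$ and $T_k\to\infty$. Suppose that $P_k(T_kz)\to p(z)$ uniformly on a neighborhood of $[z_-,z_+]$. Suppose also that $z_0$ is the only minimum point of*
$$z\longmapsto p(z)+\frac\kappa z$$
*on $[z_-,z_+]$. Put $m=p(z_0)$ and $\ell=\kappa/(mz_0)$. Then for large $k$ there are $P_k$-profiles $v_k$ and numbers $\sigma_k$ with*
$$\sigma_k/T_k\to z_0,\qquad\Delta(v_k;\sigma_k,m,\ell)\to0.$$

*Proof of Lemma 2.2:*

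**Step 1: A constrained minimizer.**

Choose $L_k\in2\pi\mathbb N$ with $L_k^2/T_k\to4\kappa$. Call $v\in H^1_{loc}([0,\infty),\mathbb R^2)$ *admissible* if $h(0)=L_k$ and there is a point $\sigma$ with
$$z_-T_k\le\sigma\le z_+T_k,\qquad\rho(\sigma)=\frac\pi2,\qquad|h(\sigma)|\le1.\tag{2.1}$$
These conditions are closed under locally uniform convergence. A minimizing sequence for $J_{P_k}$ is bounded in $H^1_{loc}$, so lower semicontinuity gives an admissible minimizer $v_k$. Let $\sigma_k$ be a point at which it satisfies (2.1).

Replace $\rho_k$ by $\mathrm{dist}(\rho_k,\pi\mathbb Z)$ on $[0,\sigma_k]$ and by $\pi-\mathrm{dist}(\rho_k,\pi\mathbb Z)$ on $[\sigma_k,\infty)$. This does not change the energy. We may therefore assume that
$$0\le\rho_k\le\frac\pi2\ \text{ on }[0,\sigma_k],\qquad\frac\pi2\le\rho_k\le\pi\ \text{ on }[\sigma_k,\infty).\tag{2.2}$$
Since $\sin\rho_k\in H^1(0,\infty)$, we get $\rho_k(\infty)=\pi$.

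We compare $v_k$ with the admissible path
$$\rho(s)=\rho_m(s-z_0T_k),\qquad h(s)=L_k\Big(1-\frac{s}{z_0T_k}\Big)_+ .$$
For this path $h(z_0T_k+t)\to0$ for each $t$, because $L_k/T_k\to0$. Dominated convergence and (1.4) give
$$\limsup_k J_{P_k}(v_k)\le4m+\frac{4\kappa}{z_0}.\tag{2.3}$$

**Step 2: The matching lower bound.**

Pass to a subsequence along which $\sigma_k/T_k\to z$ and $v_k(\sigma_k+\cdot)$ converges, weakly in $H^1_{loc}(\mathbb R)$ and locally uniformly, to some $(\bar\rho,\bar h)$. The limit has finite energy. By (2.2), $\bar\rho$ runs from $0$ to $\pi$, and $\bar\rho(0)=\pi/2$.

The Cauchy–Schwarz inequality on $[0,\sigma_k]$ gives
$$\liminf_k\int_0^\infty h_k'^2\ge\lim_k\frac{(L_k-1)^2}{\sigma_k}=\frac{4\kappa}z.\tag{2.4}$$
Since $P_k(\sigma_k+\cdot)\to p(z)$ locally uniformly and $w\ge1$, we also have
$$\liminf_k\int_0^\infty w(h_k)(\rho_k'^2+P_k^2\sin^2\rho_k)\ge\int_{\mathbb R}w(\bar h)\big(\bar\rho'^2+p(z)^2\sin^2\bar\rho\big)\ge4p(z).\tag{2.5}$$

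Compare the sum of (2.4) and (2.5) with (2.3). The hypothesis on $z_0$ forces $z=z_0$. Moreover, both lower limits are limits, and all the inequalities in (2.4) and (2.5) are equalities.

By (1.4), this means that $\bar\rho=\rho_m$ and $w(\bar h)\equiv1$. As $|\bar h(0)|\le1$, we conclude that $\bar h\equiv0$. The limits do not depend on the subsequence, so these conclusions hold for the whole sequence.

**Step 3: Strong convergence.**

We have just seen that $h_k(\sigma_k)\to0$. Let $q_k=2\sqrt{m\ell/\sigma_k}$. Each of $\int_0^\infty h_k'^2$, $q_kL_k$ and $q_k^2\sigma_k$ tends to $4\kappa/z_0$. Hence
$$\|h_k'+q_k\mathbf 1_{[0,\sigma_k]}\|_{L^2}^2=\int_0^\infty h_k'^2-2q_k\big(L_k-h_k(\sigma_k)\big)+q_k^2\sigma_k\longrightarrow0.$$

Next, extend $\sqrt{w(h_k)}\,(\rho_k',P_k\sin\rho_k)$ by zero to $s<0$ and translate it by $\sigma_k$. These functions converge weakly in $L^2(\mathbb R)$ to $(\rho_m',m\sin\rho_m)$. Their norms converge by the equality in (2.5), so they converge strongly.

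The translated factors $w(h_k)$ and $P_k$ are bounded above and below and converge pointwise. Therefore the translates of $\rho_k'$ and $\sin\rho_k$ also converge strongly in $L^2$. Finally, (2.2) gives
$$|\rho_k-\rho_m(\cdot-\sigma_k)|\le\frac\pi2\big(\sin\rho_k+\sin\rho_m(\cdot-\sigma_k)\big).$$
This controls the $L^2$ norm of the left side far from $\sigma_k$, and locally uniform convergence controls it near $\sigma_k$. Thus $\Delta(v_k;\sigma_k,m,\ell)\to0$.

**Step 4: The constraint is not active.**

For large $k$, the interval $[\sigma_k-1,\sigma_k+1]$ lies in $(z_-T_k,z_+T_k)$. On this interval $|h_k|\le1/2$, and
$$\rho_k(\sigma_k-1)<\frac\pi2<\rho_k(\sigma_k+1).$$
By the intermediate value theorem, every uniformly small perturbation of $v_k$ that fixes $h(0)$ is admissible. So $v_k$ is a weak solution of (1.1), hence a smooth one, and it satisfies the natural boundary condition $\rho_k'(0)=0$.

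Extend it by $\rho_k(-s)=\rho_k(s)$ and $h_k(-s)=2L_k-h_k(s)$. The extension is $C^1$. It solves (1.1) because $P_k$ is even and $L_k\in2\pi\mathbb Z$, and so it is smooth.

If $\rho_k$ took the value $0$ or $\pi$, its derivative would vanish there. The first equation of (1.1) would then make $\rho_k$ constant, which it is not. Hence $v_k$ is a $P_k$-profile. $\square$

## 3. Loss of energy on three-spheres of positive Ricci curvature

We now realize a slowly increasing weight by metrics of positive Ricci curvature, and then apply Lemma 2.2.

*Proof of Theorem 0.1:*

**Step 1: The metrics.**

Put $\delta=\log(1/c)$. Fix a smooth nondecreasing function $\zeta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For large $k$, let
$$\nu(s)=\frac1k\,\zeta(|s|-1)\,\zeta(\delta k+1-|s|).$$
We omit the index $k$ from $\nu$ and from the functions $a,b,W,\varphi$ below. On $[0,\infty)$, solve
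$$a'=-ab^2,\qquad b'=b(a^2+\nu),\qquad a(0)=b(0)=1/\sqrt2.\tag{3.1}$$
Writing $a=W\cos\varphi$ and $b=W\sin\varphi$, we find
$$(\log W)'=\nu\sin^2\varphi,\qquad(\log\tan\varphi)'=W^2+\nu.\tag{3.2}$$
Thus $W$ is nondecreasing and bounded, $W\ge1$, and the solution is global. The second equation gives $\cos\varphi\le e^{-s}$. The first then gives
$$\log W(s)=\min(s/k,\delta)+O(1/k)\quad\text{uniformly in }s\ge0.\tag{3.3}$$
In particular $c_k:=1/W(\infty)\to c$.

On $[0,1]$ we have $W=1$ and $\tan\varphi=e^s$. The rule $a(-s)=b(s)$, $b(-s)=a(s)$ therefore extends $a$ and $b$ smoothly to $\mathbb R$. Then $W$ is even, and $\varphi$ is a diffeomorphism from $\mathbb R$ onto $(0,\pi/2)$. On $S^3\setminus\Gamma$ define
$$\begin{aligned}\hat g_k&=a^2b^2ds^2+c_k^2(a^2d\theta_1^2+b^2d\theta_2^2)\\&=\Big(\frac{W^2}{W^2+\nu}\Big)^2d\varphi^2+c_k^2W^2(\cos^2\varphi\,d\theta_1^2+\sin^2\varphi\,d\theta_2^2).\end{aligned}\tag{3.4}$$
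For $|s|\ge\delta k+1$ this is exactly the round metric. Hence $\hat g_k$ is smooth on $S^3$.

The second form in (3.4) shows that
$$(1-o(1))\,g_c\le\hat g_k\le g_{S^3},$$
and that $\hat g_k\to g_c$ smoothly on compact subsets of $S^3\setminus\Gamma$. Distances between points outside $\Gamma$ can be computed with curves that avoid $\Gamma$, so they converge to those of $S^3_c$. The distance functions are equi-Lipschitz, so the convergence is uniform. This gives Gromov–Hausdorff convergence.

**Step 2: The Ricci curvature.**

By symmetry we may take $s\ge0$. In the notation of (A.2), system (3.1) says that $x=b^2$ and $y=a^2+\nu$. Hence
$$x'=2xy,\qquad y'=-2a^2b^2+\nu'.$$
The Ricci eigenvalues of $\hat g_k$ are therefore
$$2-\frac{\nu'}{a^2b^2},\qquad2+\frac{2\nu}{a^2},\qquad2-\frac{\nu'}{a^2b^2}.$$
The derivative $\nu'$ can be positive only on $[1,2]$. There $\nu'=O(1/k)$ and $ab$ is bounded below. So $\mathrm{Ric}\ge2(1-C/k)\hat g_k$.

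We set $g_k=(1-C/k)\hat g_k$. The constant factor affects neither harmonicity nor any of the limits in the theorem, so we continue to compute with $\hat g_k$.

**Step 3: The maps and their energy.**

The metric (3.4) and its volume measure satisfy (1.2), with $C_0=c_k^2$ and $P_k=W/c_k$. By (3.3),
$$P_k(kz)\to p(z)=e^z/c\quad\text{uniformly on }[0,\delta].$$
Given $\ell\in(0,\delta)$, put $m=e^\ell/c$ and $\kappa=m\ell^2$. The function $p(z)+\kappa/z$ is strictly convex, and its derivative vanishes at $z_0=\ell$.

Apply Lemma 2.2 with $T_k=k$ and any $0<z_-<\ell<z_+<\delta$. It provides profiles $v_k$ and points $\sigma_k$ with
$$\sigma_k/k\to\ell,\qquad\Delta(v_k;\sigma_k,m,\ell)\to0.$$
Lemma 1.2 turns these profiles into smooth null-homotopic harmonic maps $u_k$, with
$$|\nabla u_k|^2d\mathrm{vol}=c_k^2\,e_k\,ds\,d\theta_1d\theta_2.\tag{3.5}$$

By Lemma 2.1, the energy on compact subsets of $S^3\setminus\Gamma$ tends to zero. The energy of each half $\{\pm s\ge0\}$ tends to
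$$4\pi^2c^2\cdot4m(1+\ell)=8\pi e^\ell(1+\ell)\cdot2\pi c.$$
The measures (3.5) are invariant under $\mathbb T^2$, and each limit circle has length $2\pi c$. This proves assertion 1.

**Step 4: The bubble and the neck.**

By symmetry we again take $s\ge0$. There $b$ is increasing and $b^2\ge1/2$, so
$$d_k(s)=\int_s^\infty ab=\int_s^\infty\frac{-a'}b\le\frac{a(s)}{b(s)}.$$
Together with (1.3), this gives
$$d_k^2|\nabla u_k|^2\le4e_k.\tag{3.6}$$

Put $\lambda_k=d_k(\sigma_k)$, which tends to $0$. By (3.3) and (3.1), locally uniformly in $t$,
$$b(\sigma_k+t)\to e^\ell,\qquad\frac{a(\sigma_k+t)}{a(\sigma_k)}\to\varrho:=\exp(-e^{2\ell}t).$$
The last quotient is at most $e^{-t/2}$ for $t\ge0$. Dominated convergence yields
$$\frac{d_k(\sigma_k+t)}{\lambda_k}\to\varrho,\qquad\frac{c_k\,a(\sigma_k+t)}{\lambda_k}\to\vartheta\varrho,\qquad\text{where }\vartheta=ce^\ell.\tag{3.7}$$

Fix a point $\theta_2=\theta^0$ of the circle $\{\varphi=\pi/2\}$, and put $\theta_2=\theta^0+\lambda_kZ/\vartheta$. The metrics $\lambda_k^{-2}\hat g_k$ converge away from the axis to
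$$d\varrho^2+\vartheta^2\varrho^2d\theta_1^2+dZ^2.$$
By Lemma 2.1, the maps converge to
$$h=0,\qquad\tan\frac\rho2=e^{mt}=\varrho^{-1/\vartheta},\qquad\phi=\theta_1+\theta^0.$$
Since $\varrho^{1/\vartheta}e^{i\theta_1}$ is a global conformal coordinate on the cone, this is the bubble described in assertion 2. The estimate at the other scales follows from (3.6), (3.7) and Lemma 2.1(3). Assertion 3 follows from (3.5), (3.7) and Lemma 2.1(2). $\square$

**Remark 3.1.** The topology of the target plays no role. Every closed manifold of dimension at least four contains an embedded $S^1\times S^2$, and admits a metric in which it is a totally geodesic copy of $\mathcal N$. The same maps are harmonic into that target.

**Remark 3.2.** The $W^{2,1}$ estimate conjectured in [LR] cannot hold with a constant that depends on the domain only through its Ricci lower bound, volume and diameter. Indeed, on $\{s\ge0\}$ the Hessian of $h_k$ has the eigenvalue $-h_k'/a^2$. Hence
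$$\int|\nabla^2h_k|\ge2\pi^2c_k^2\int_0^{\sigma_k}|h_k'|\ge C^{-1}\sqrt k.$$
On the other hand $|\nabla^2h_k|\le|\nabla du_k|+C|\nabla u_k|^2$. So $\int|\nabla du_k|\to\infty$.

## 4. A sharp Pohozaev inequality

We show that the metrics of Section 3 are extremal among symmetric tubes. No symmetry is assumed of the map.

*Proof of Theorem 0.2:*

**Step 1: Consequences of the curvature bound.**

Smoothness gives $A_r(0)=1$ and $B_r(0)=0$. By (A.1), the function $Y=-AB_r$ is nondecreasing, and therefore nonnegative. Also by (A.1), $BA_r$ is nonincreasing. At $r_0$ we have $BA_r=cB+Y>0$, so $A_r>0$ on $[0,r_0]$.

Finally,
$$\Big(\frac{(AB)_r}{B^2}\Big)_r=-\frac AB\Big(\mathrm{Ric}(\partial_r,\partial_r)+2\frac{B_r^2}{B^2}\Big)\le0.$$
Comparing the values at $0$ and $r_0$, we obtain
$$B(0)/B(r_0)\le1/c.\tag{4.1}$$

**Step 2: The inequality.**

Denote the three integrals in the statement by $E_0,E_1,E_2$, in that order. Let $I_0(r),I_1(r),I_2(r)$ be the integrals of $|\partial_ru|^2$, $|\partial_{\theta_1}u|^2$, $|\partial_{\theta_2}u|^2$ with respect to $d\theta_1d\theta_2$. Set
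$$H=A^2B^2I_0-B^2I_1-A^2I_2,$$
so that $H(0)=0$.

Embed the target isometrically in a Euclidean space. The harmonic map equation says that
$$AB\,\partial_r(AB\,\partial_ru)+B^2\partial_{\theta_1}^2u+A^2\partial_{\theta_2}^2u$$
is normal to the target. Take its scalar product with $2\partial_ru$ and integrate in the angles. This gives
$$H_r=-(B^2)_rI_1-(A^2)_rI_2\le2Y\,\frac BA\,I_1.$$
Since $Y$ is nondecreasing and $E_1=\int_0^{r_0}(B/A)I_1\,dr$, it follows that $H(r)\le2Y(r)E_1$. Dividing by $AB$, integrating and using (4.1), we get
$$E_0-E_1-E_2\le2E_1\log\frac{B(0)}{B(r_0)}\le2E_1\log\frac1c.$$

**Step 3: Optimality.**

Take the metrics $\hat g_k$ and the maps $u_k$ of Section 3, on $\{s\ge0\}$. Here $r=d_k$, $A=c_ka$ and $B=c_kb$, so
$$\frac{(AB)_r}B=\frac{c_k(b^2-a^2-\nu)}b.$$
This quantity vanishes at $s=0$. At $s=kz$, for any fixed $z\in(0,\delta)$, it tends to $ce^z>c$. So the first point $s_k^*$ at which it equals $c$ satisfies $s_k^*=o(k)$.

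Consider the tube $\{s\ge s_k^*\}$. Since $\Delta(v_k;\sigma_k,m,\ell)\to0$ and $s_k^*/\sigma_k\to0$, on this tube
$$(E_0,E_1,E_2)\longrightarrow4\pi^2c^2\,(2m+4m\ell,\ 2m,\ 0).$$
The constant must therefore be at least $1+2\ell$, for every $\ell<\log(1/c)$. $\square$

## 5. Application to a fixed RCD space

On a weighted surface the reduced weight is the density itself, and the conformal factor of the metric does not enter the energy. We first choose a density with infinitely many small steps, each of which traps a bubble. We then choose the conformal factor to obtain the curvature bound.

We use two standard facts (see [St], [GMS]).

- A smooth closed surface with measure $e^f\mathrm{vol}_g$ and Gauss curvature $K_g$ is an $\mathrm{RCD}(1,N)$ space, for $N>2$, if
$$K_g\,g-\nabla^2f-\frac{df\otimes df}{N-2}\ge g.\tag{5.1}$$
- The class of $\mathrm{RCD}(1,N)$ spaces is closed under measured Gromov–Hausdorff convergence.

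*Proof of Theorem 0.3:*

**Step 1: The density.**

Let $(\kappa_j)$ enumerate the positive rationals. Choose $0<\eta_j\le\kappa_j$ with $\sum\eta_j\le\varepsilon$, where $\varepsilon=\varepsilon(N)\le1/2$ will be fixed in Step 2.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[2,\infty)$, with $\chi(y)=\frac12+\frac y4$ on $[-1,1]$. Put
$$\chi_j(z)=\chi\Big(\frac{4\kappa_j}{\eta_j}(z-1)\Big),\qquad p_j=1-\sum_{i\ge j}\eta_i+\eta_j\chi_j,\qquad m_j=p_j(1).$$
On the interval $|z-1|\le\eta_j/(4\kappa_j)$, the function $p_j$ is affine with slope $\kappa_j$. So $z=1$ is the only minimum point of $p_j(z)+\kappa_j/z$ on this interval.

For each $j$ there is a number $T_j^*$ with the following property. Let $T\ge T_j^*$, and let $P$ be any weight with $1/2\le P\le1$ and $P(Tz)=p_j(z)$ for $z\in[1/2,3/2]$. Then there are a $P$-profile $v$ and a point $\sigma\ge T/2$ with
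$$\Delta(v;\sigma,m_j,\kappa_j/m_j)\le1/j.\tag{5.2}$$
Indeed, a sequence of counterexamples with $T\to\infty$ would contradict Lemma 2.2.

Choose $T_j\ge T_j^*$ such that $T_1>4$, $T_{j+1}\ge4T_j$, and $l_j:=\eta_jT_j/(4\kappa_j)\ge1$. Define
$$P(s)=1-\sum_j\eta_j\big(1-\chi_j(|s|/T_j)\big).$$
This is a weight with $1/2\le P\le1$ and $P(\pm\infty)=1$. It satisfies $P(T_jz)=p_j(z)$ on $[1/2,3/2]$ for every $j$. So this single weight has profiles $v_j$, with points $\sigma_j\to\infty$, that satisfy (5.2).

**Step 2: The metric.**

Let $t=\int_0^sP$ and $f=\log P$, and denote $t$-derivatives by dots. Consider
$$|\ddot f|+|\dot f|+\frac{\dot f^2}{N-2}.\tag{5.3}$$
It vanishes unless $\big||s|-T_j\big|\le2l_j$ for some $j$, and on those intervals it is at most $C_N\eta_j/l_j$.

If $\varepsilon$ is small enough, (5.3) therefore has a smooth even majorant $\beta$ with
$$\int_0^\infty\beta\,dt\le\frac12.$$
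We take $\beta$ supported within $s$-distance $1$ of these intervals.

Choose $t_i\to\infty$ outside the support of $\beta$. Let $\beta_i=\beta\,\mathbf 1_{[-t_i,t_i]}$, and let $f_i$ equal $f$ on $[-t_i,t_i]$ and the constant $f(t_i)$ elsewhere. Both functions are smooth. For $\alpha>0$, solve
$$\ddot\gamma=-e^{2\gamma}-\beta_i,\qquad\gamma(0)=\log\alpha,\qquad\dot\gamma(0)=0.$$
The solution is even, concave and global.

The function $Q=(\dot\gamma^2+e^{2\gamma})^{1/2}$ satisfies $0\le\dot Q\le\beta_i$ for $t\ge0$. Its value for $t\ge t_i$ is thus a constant in $[\alpha,\alpha+1/2]$, and this constant depends continuously on $\alpha$. Choose $\alpha_i\in[1/2,1]$ for which it equals $1$, and call the corresponding solution $\gamma_i$.

Then $|\dot\gamma_i|\le1$, and $e^{\gamma_i}$ is a translate of $1/\cosh t$ on $[t_i,\infty)$. So the metric $e^{2\gamma_i}(dt^2+d\theta^2)$ closes up smoothly on $S^2$, with round caps. By (A.3) and the choice of $\beta$, this metric and $f_i$ satisfy (5.1).

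Along a subsequence, $\gamma_i$ converges locally smoothly to a solution $\gamma$ of $\ddot\gamma=-e^{2\gamma}-\beta$. Concavity gives a bound $e^{\gamma_i(t)}\le Ce^{-|t|/C}$ that is uniform in $i$. Hence the caps $\{|t|\ge R\}$ have uniformly small diameter and measure for large $R$. It follows that the weighted spheres converge, in the measured Gromov–Hausdorff sense, to the space $X$ given by
$$g=e^{2\gamma}(dt^2+d\theta^2)=e^{2\gamma}(P^2ds^2+d\theta^2),\qquad\mu=P\,\mathrm{vol}_g.$$
Thus $X$ is an $\mathrm{RCD}(1,N)$ space.

In the limit we have $0\le1-Q(t)\le\int_t^\infty\beta$, so $|\dot\gamma|\to1$ at infinity. In geodesic polar coordinates at either pole, this says that $g=dr^2+(1+o(1))r^2d\theta^2$. So $g$ is continuous there.

**Step 3: The maps.**

The space $X$ satisfies (1.2) with $d=1$ and $C_0=1$. Lemma 1.2 turns the profiles $v_j$ into continuous null-homotopic harmonic maps $u_j$, with
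$$|\nabla u_j|^2d\mu=e_P(v_j)\,ds\,d\theta.$$
Given $\ell>0$, pass to a subsequence with $\kappa_j\to\ell$. Since $m_j\to1$, (5.2) implies $\Delta(v_j;\sigma_j,1,\ell)\to0$. Also $P(\sigma_j+\cdot)\to1$ locally uniformly. So Lemma 2.1 applies with $m=1$.

By Lemma 2.1(2), the energy concentrates at the poles, with mass $2\pi\cdot4(1+\ell)$ at each. Next, $t(\sigma_j+s)-t(\sigma_j)\to s$ locally uniformly. In the conformal coordinates $(t,\theta)$, Lemma 2.1(1) therefore gives one bubble at each pole, a conformal parametrization of $\{h=0\}$. Lemma 2.1(3) excludes any other. $\square$

**Remark 5.1.** Regarded as maps independent of $y$, the $u_j$ are harmonic on $S^2\times S^1$ with the metric $g+P^2dy^2$. So (0.1) also fails on a fixed three-manifold with a continuous Riemannian metric.

In Theorem 0.1 the energy is lost on the singular set of the limit, and the sectional curvatures are not bounded below. We leave the following question open. **Does (0.1) hold on the regular set of a noncollapsed Ricci limit, and does it hold for noncollapsed sequences with a lower sectional curvature bound?**

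## A. Curvature of the model metrics

For the metric $dr^2+A(r)^2d\theta_1^2+B(r)^2d\theta_2^2$, the coordinate planes have sectional curvatures $-A_{rr}/A$, $-B_{rr}/B$ and $-A_rB_r/(AB)$. The Ricci tensor is diagonal. Its eigenvalues in the directions $r,\theta_1,\theta_2$ are
$$-\frac{A_{rr}}A-\frac{B_{rr}}B,\qquad-\frac{(BA_r)_r}{AB},\qquad-\frac{(AB_r)_r}{AB}.\tag{A.1}$$

Suppose that $A$ and $B$ are constant multiples of $a$ and $b$, and that $dr=\pm ab\,ds$. Put $x=-a'/a$ and $y=b'/b$. Then
$$\frac{A_{rr}}A=\frac{xy-x'}{a^2b^2},\qquad\frac{B_{rr}}B=\frac{xy+y'}{a^2b^2},\qquad\frac{A_rB_r}{AB}=-\frac{xy}{a^2b^2}.$$
The eigenvalues (A.1) become
$$\frac{x'-y'-2xy}{a^2b^2},\qquad\frac{x'}{a^2b^2},\qquad\frac{-y'}{a^2b^2}.\tag{A.2}$$

Now let $g=e^{2\gamma(t)}(dt^2+d\theta^2)$ and $f=f(t)$. Then $K_g=-e^{-2\gamma}\ddot\gamma$ and $\nabla^2f=(\ddot f-\dot\gamma\dot f)\,dt^2+\dot\gamma\dot f\,d\theta^2$. The left side of (5.1) equals
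$$\Big(-\ddot\gamma-\ddot f+\dot\gamma\dot f-\frac{\dot f^2}{N-2}\Big)dt^2+\big(-\ddot\gamma-\dot\gamma\dot f\big)\,d\theta^2.\tag{A.3}$$
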